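\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newenvironment{Proof}{\noindent{\it Proof:}\hspace*{1em}}%
  {\hfill\rule{6pt}{6pt}\medskip}

\title{On Simultaneous Graph Embedding\\ Without Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of drawing several planar graphs on one set of grid
points. Duncan, Efrat, Erten, Kobourov and Mitchell showed that, without a
prescribed vertex mapping, a planar graph and an outerplanar graph can be
embedded simultaneously on an $O(n^2)\times O(n^3)$ grid. We give a short,
self-contained proof, which embeds a planar graph and any number of
outerplanar graphs on an $n\times 2n^3$ grid. The earlier proof starts from a
special drawing that keeps vertices away from edges, and then perturbs it
into general position. We need neither step: each vertex is placed once, on
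the parabola $y\equiv x^2$ modulo a prime.
\end{abstract}

\section{Introduction}

Graphs that describe different relations on the same objects are easier to
compare when they are drawn on the same points. Each graph then forms one
layer of the picture, as in the study of geometric thickness, and only
crossings within a layer are forbidden. Duncan et al.~\cite{deekm} studied two
versions of this problem for graphs with $n$ vertices each.
\begin{itemize}
\item {\bf With Mapping:} The graphs share a vertex set. We seek one placement
of it that gives a plane straight-line drawing of every graph.
\item {\bf Without Mapping:} We seek $n$ points on which every graph has a
plane straight-line drawing. Each graph may assign its vertices to the points
in its own way.
\end{itemize}

Our subject is their main result~\cite[Theorem~7]{deekm}, that a planar and an
outerplanar graph can be embedded without mapping on an $O(n^2)\times O(n^3)$
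grid. An outerplanar graph can be drawn on any set in {\em general position},
that is, with no three points collinear. The task is therefore to draw the
planar graph in general position on a small grid.

We do this directly. The vertices receive distinct columns in advance and are
then added one at a time, each above the current drawing. Any sufficiently
high point of its column keeps the drawing plane. So we are free to round the
height up to a value congruent to $x^2$ modulo a prime, and this congruence
rules out all collinear triples at once.

The table lists the bounds proved here. The first row is the main theorem, and
the others cover the remaining claims in the abstract of~\cite{deekm}. A
$W\times H$ grid has $W$ columns and $H$ rows.

\begin{center}
\small
\begin{tabular}{||l|c|c|c||}
\hline
{\bf Graphs} & {\bf Mapping} & {\bf Duncan et al.} & {\bf Here}\\
\hline\hline
Planar and outerplanar & without & $O(n^2)\times O(n^3)$ & $n\times 2n^3$\\
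\hline
Any number of outerplanar & without & $O(n)\times O(n)$ & $n\times 2n$\\
\hline
Two caterpillars & with & $O(n^2)\times O(n^3)$ & $n\times 2n^2$\\
\hline
Two paths & with & $n\times n$ & $n\times n$\\
\hline
\end{tabular}
\end{center}

The proof of the main theorem consists of Lemma~\ref{parabola} and
Section~\ref{without}. It assumes no theorem on grid drawings or point-set
embeddings. Apart from basic plane topology, it uses Bertrand's postulate and
two textbook facts. For $n\ge3$, a planar graph can be completed to a
triangulation by adding edges, and an outerplanar graph can be completed to a
triangulated polygon. Throughout, $n\ge3$, as smaller cases are trivial, and
$p$ is a prime with $n\le p<2n$.

\section{Previous Work}

De Fraysseix, Pach and Pollack~\cite{fpp} and Schnyder~\cite{schnyder} draw
planar graphs on an $O(n)\times O(n)$ grid, possibly with many collinear
vertices. The proof in~\cite{deekm} needs a stronger result, stated by
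Chrobak, Goodrich and Tamassia~\cite{cgt}, in which vertices also keep a
constant distance from non-incident edges. It then refines the grid and uses a
counting argument to move each vertex off the lines spanned by earlier ones.
Bekos et al.~\cite{bekos} point out that~\cite{cgt} omits the algorithm and
its analysis. They obtain drawings with this separation by extending the
shift method of~\cite{fpp}.

The expanded version of~\cite{deekm}, by Brass et al.~\cite{brass}, reduces
the grid to $O(n^2)\times O(n^2)$. As we recall it, the proof keeps the same
plan and takes the displacements from a modular parabola. Our grid has the
same order of area as theirs, but it is narrower and taller, so neither bound
implies the other. Brass et al.\ also embed two caterpillars on a
$3n\times3n$ grid, which has smaller area than ours.

The work closest to our construction is that of Biedl and
Pennarun~\cite[Section~2.2]{bp}, who study drawings with no two vertices in a
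common row or column. They fix all $x$-coordinates beforehand, add the
vertices in canonical order without shifting, and bound the height through the
slopes of the outer edges. Lemma~\ref{drawing} uses their scheme with a new
rule for the heights. Our contribution is the observation that this rule gives
general position during the construction, on a grid of the same order as their
$n\times O(n^3)$ grid. Both the separation theorem and the perturbation then
drop out of the proof.

The remaining ingredients are classical, and we prove them for completeness.
The modular parabola is due to Erd\H{o}s (see~\cite{roth}), and is used
in~\cite{deekm} when all the graphs are outerplanar. Canonical orderings come
from~\cite{fpp}. The embedding of outerplanar graphs on point sets is due to
Gritzmann, Mohar, Pach and Pollack~\cite{gmpp}; see also Casta\~neda and
Urrutia~\cite{cu} and Bose~\cite{bose}. Our proof of it follows the same
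recursion as theirs.

\section{Simultaneous Embedding With Mapping}

The following lemma supplies general position in both versions of the problem.

\begin{lemma}[Erd\H{o}s]\label{parabola}
A set of integer points $(x,y)$ with $y\equiv x^2\pmod p$ and with distinct
$x$-coordinates in $\{0,\dots,p-1\}$ is in general position.
\end{lemma}

\begin{Proof}
For any three of the points,
\[
\begin{vmatrix}1&x_1&y_1\\ 1&x_2&y_2\\ 1&x_3&y_3\end{vmatrix}
\equiv (x_2-x_1)(x_3-x_1)(x_3-x_2)\not\equiv0\pmod p,
\]
so the determinant is nonzero.
\end{Proof}

As a first application, we remove the perturbation from the caterpillar
argument of~\cite{deekm}. Nothing later depends on this result. A caterpillar
consists of a path, its {\em spine}, with leaves, its {\em legs}, attached.

\begin{theorem}
With a given mapping, two caterpillars can be embedded simultaneously on an
$n\times2n^2$ grid, and two paths on an $n\times n$ grid.
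\end{theorem}

\begin{Proof}
List each caterpillar along its spine, with every spine vertex followed by its
legs. Suppose the vertices are placed in general position, with one coordinate
strictly increasing along the list. The edges from a spine vertex to later
vertices form a plane star. These stars occupy successive parallel strips and
meet only at spine vertices, so the drawing is plane.

If $v$ has positions $i,j\in\{0,\dots,n-1\}$ in the two lists, place it at
$(i,\;pj+(i^2\bmod p))$. Then $x$ increases along the first list, $y$
increases along the second, and Lemma~\ref{parabola} gives general position.
For paths each star is a single edge, so general position is unnecessary and
the placement $(i,j)$ suffices.
\end{Proof}

\section{Simultaneous Embedding Without Mapping}\label{without}

\subsection{A Planar Graph and Any Number of Outerplanar Graphs}

\begin{theorem}\label{main}
A planar graph and any number of outerplanar graphs, each with $n$ vertices,
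can be embedded simultaneously without mapping on an $n\times2n^3$ grid.
\end{theorem}

\subsubsection{Drawing in General Position}
We first recall how a triangulation is built one vertex at a time. The path
$C_k$ below will be the upper boundary of the drawing after $k$ vertices have
been placed.

\begin{lemma}[Canonical ordering~\cite{fpp}]\label{canonical}
A triangulation $G$ has a vertex ordering $v_1,\dots,v_n$ and paths
$C_2,\dots,C_n$ from $v_1$ to $v_2$ with the following properties. The path
$C_2$ is the edge $v_1v_2$. For $k\ge3$, the earlier neighbors of $v_k$ form a
subpath $u_1\dots u_d$ of $C_{k-1}$ with $d\ge2$, and replacing this subpath
by $u_1v_ku_d$ gives $C_k$.
\end{lemma}

\begin{Proof}
Let $v_1v_2$ be an outer edge. We delete vertices one by one, starting from
$G_n=G$. Suppose $G_k$ has $k\ge3$ vertices and triangular inner faces, and is
bounded by a cycle made of $v_1v_2$ and a path $C_k=w_1\dots w_m$ from $v_1$
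to $v_2$. Among the edges $w_iw_j$ with $j-i\ge2$, which include $w_1w_m$,
take one with $j-i$ smallest, and put $v_k=w_{i+1}$.

The only neighbors of $v_k$ on $C_k$ are $w_i$ and $w_{i+2}$. Indeed, an edge
$v_kw_t$ would contradict minimality if $i+2<t\le j$, and would cross $w_iw_j$
if $t<i$ or $t>j$. Since the inner faces are triangles, the neighbors of $v_k$
in $G_k$ form a path from $w_i$ to $w_{i+2}$, which thus meets $C_k$ only at
its ends. Substituting it for $w_iv_kw_{i+2}$ gives a path $C_{k-1}$. The
graph $G_{k-1}=G_k-v_k$ again has the assumed form, or is the edge $v_1v_2$ if
$k=3$.
\end{Proof}

\begin{lemma}\label{drawing}
Every planar graph with $n$ vertices has a plane straight-line drawing in
general position on an $n\times2n^3$ grid.
\end{lemma}

\begin{Proof}
Add edges to obtain a triangulation and apply Lemma~\ref{canonical}. Let $G_k$
be the subgraph induced by $v_1,\dots,v_k$. At step $k$, we write
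$u_1,\dots,u_d$ for the earlier neighbors of $v_k$, in their order on
$C_{k-1}$.

\smallskip\noindent{\em Columns.}
Start with the list $(v_1,v_2)$ and, for $k=3,\dots,n$, insert $v_k$
immediately before $u_d$. Let $x(v)\in\{0,\dots,n-1\}$ be the position of $v$
in the final list. Then $x(v_1)=0$ and, by induction, each $C_k$ runs from
left to right, with
\begin{equation}\label{order}
x(u_1)<\dots<x(u_{d-1})<x(v_k)<x(u_d).
\end{equation}

\noindent{\em Rows.}
Put $y(v_1)=0$ and $y(v_2)=x(v_2)^2\bmod p$. For $k=3,\dots,n$, let $y(v_k)$
be the least integer such that
\[
y(v_k)\equiv x(v_k)^2\pmod p
\qquad\text{and}\qquad
\operatorname{slope}(u_1v_k)>(k-1)p .
\]
Lowering $v_k$ by $p$ would break the inequality, and would reduce the slope
by at most $p$ because $x(v_k)-x(u_1)\ge1$. Hence
$\operatorname{slope}(u_1v_k)\le kp$. By Lemma~\ref{parabola}, the vertices
are in general position.

\smallskip\noindent{\em Planarity.}
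We show by induction that {\em the drawing of $G_k$ is plane and lies on or
below $C_k$, and every edge of $C_k$ has slope at most $kp$.} This is clear
for $k=2$. Let $k\ge3$ and $s=(k-1)p$.

The slopes along $C_{k-1}$ are at most $s$, so every $u_i$ lies on or below
the line of slope $s$ through $u_1$, whereas $v_k$ lies strictly above it. For
$i<d$, the vertex $u_i$ is to the left of $v_k$ by~(\ref{order}), so $u_iv_k$
has slope greater than $s$. This edge therefore runs strictly above $C_{k-1}$,
except at $u_i$. In particular $v_k$ is above $C_{k-1}$, and by~(\ref{order})
it is directly above the edge $u_{d-1}u_d$. So the last new edge $v_ku_d$ also
runs strictly above $C_{k-1}$, except at $u_d$, and its slope is less than
that of $u_{d-1}u_d$.

Thus the new edges meet the old drawing only at their endpoints. By general
position they meet each other only at $v_k$. The path $u_1v_ku_d$ lies above
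the subpath it replaces, and hence also above the edges $u_iv_k$ with $1<i<d$.
Both of its edges have slope at most $kp$. This completes the induction.

\smallskip\noindent{\em Height.}
No $y$-coordinate is negative, since $y(v_k)>y(u_1)$. The drawing lies on or
below $C_n$, which starts at the origin and has slopes at most $np$. Hence
every vertex satisfies $0\le y\le np(n-1)<2n^3$.
\end{Proof}

For example, for $K_4$ and $p=5$ the list is $(v_1,v_3,v_4,v_2)$, and these
vertices are placed at $(0,0)$, $(1,11)$, $(2,34)$ and $(3,4)$.

\subsubsection{Drawing Outerplanar Graphs}
Complete an outerplanar graph to a triangulated polygon and number the
vertices $1,\dots,n$ along the boundary. Then no two edges {\em interleave},
that is, there are no edges $\{h,j\}$ and $\{i,k\}$ with $h<i<j<k$.

\begin{lemma}[Gritzmann et al.~\cite{gmpp}]\label{outer}
Let $H$ be a graph on $\{1,\dots,m\}$, $m\ge2$, with no interleaving edges.
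Let $P$ be a set of $m$ points in general position, and let $ab$ be an edge of
its convex hull. Then $H$ has a plane straight-line drawing on $P$ with $1$ at
$a$ and $m$ at $b$.
\end{lemma}

\begin{Proof}
We use induction on $m$, the case $m=2$ being trivial. Let $k$ be the largest
neighbor of $1$ in $\{2,\dots,m-1\}$, or $k=2$ if there is none. An edge
$\{i,j\}$ with $i<k<j$ must be $\{1,m\}$: if $i>1$ it would interleave with
$\{1,k\}$, and if $i=1$ and $j<m$ it would contradict the choice of $k$. So
$H$ consists of the induced subgraphs $H'$ on $\{1,\dots,k\}$ and $H''$ on
$\{k,\dots,m\}$, and possibly the edge $\{1,m\}$.

Take the $k-1$ points $t\in P\setminus\{a,b\}$ with the smallest angles
$\angle abt$, and let $c$ be the one among them with the smallest angle
$\angle bat$. The other $k-2$ points taken are separated from $b$ by the line
$ac$. The $m-k-1$ points not taken are separated from $a$ by the line $bc$.

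Rotate a ray about $c$ from $ca$ to $cb$, through the angle greater than
$\pi$. Its first half-turn sweeps the side of $ac$ away from $b$, and its last
half-turn sweeps the side of $bc$ away from $a$. So it meets all points of
$P\setminus\{a,b,c\}$, one at a time. It meets at least $k-2$ of them in the
first half-turn and at least $m-k-1$ in the last.

Let $P'$ consist of $a$, $c$ and the first $k-2$ points met, and let $P''$
consist of $b$, $c$ and the last $m-k-1$. These sets lie in two wedges with
apex $c$ and angles less than $\pi$, which meet only at $c$. The ray $ca$
bounds the first wedge and $cb$ bounds the second, so $ac$ and $cb$ are hull
edges of $P'$ and $P''$, respectively. By induction, draw $H'$ on $P'$ with
$1$ at $a$ and $k$ at $c$, and draw $H''$ on $P''$ with $k$ at $c$ and $m$ at
$b$. The wedges are convex, so the two drawings meet only at $c$. Finally, the
hull edge $ab$ crosses nothing.
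\end{Proof}

\subsubsection{Combining the Drawings}
Draw the planar graph by Lemma~\ref{drawing}. Its vertices form a set of $n$
points in general position on an $n\times2n^3$ grid, and Lemma~\ref{outer}
draws each outerplanar graph on this set. This proves Theorem~\ref{main}.

If all the graphs are outerplanar, we may instead apply Lemma~\ref{outer} to
the points $(t,\,t^2\bmod p)$, $0\le t<n$, exactly as in~\cite{deekm}. They
are in general position by Lemma~\ref{parabola}, which gives the following.

\begin{theorem}
Any number of outerplanar graphs with $n$ vertices each can be embedded
simultaneously without mapping on an $n\times2n$ grid.
\end{theorem}

\section{Open Problems}

The width in Lemma~\ref{drawing} is optimal up to a factor of two, since a
column holds at most two points of a set in general position. We do not know
the answers to the following questions.
\begin{itemize}
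\item Can the height in Lemma~\ref{drawing} be reduced to $O(n^2)$ while the
width stays linear?
\item Do a planar and an outerplanar graph always have a simultaneous
embedding without mapping on an $O(n)\times O(n)$ grid?
\end{itemize}

\end{document}
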